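# Exact optimal pulses and efficiency limit for population transfer via laser induced continuum structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the largest population that can be transferred between two bound states through a continuum, when the pump and Stokes intensities are bounded and the two-photon detuning can be shaped. The solution holds for any duration, Fano parameter $q$ and Stark shifts, with both incoherent ionization channels present. We prove global optimality, obtain the pulses by quadrature, and express their switching times as elliptic integrals. For one incoherent channel of relative strength $R$, the long-time efficiency is $\exp(-2\zeta\arccos\zeta/\sqrt{1-\zeta^2})$, where $\zeta^2=R/(1+q^2)$. We then show that no chirp is needed to approach this limit: shaped envelopes and any constant nonzero detuning suffice. For the standard benchmark with Stark shifts, this raises the efficiencies 0.6280, 0.5948, 0.5373 and 0.4207, found by numerical optimization at zero detuning, to 1, 0.8818, 0.7823 and 0.6259. Within the model, no pulses can exceed these values.

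## I. Introduction

Moving population between two bound states through a laser induced continuum structure [1] is a long-standing problem of coherent control [2–7]. The usual method is a counterintuitive STIRAP sequence, which has been demonstrated in helium [8]. Its efficiency is limited by dynamic Stark shifts and incoherent ionization. The shifts can be compensated by an additional laser [5] or by chirping [6], and static detunings are also known to help [7,9]. Buffa [10] optimized the envelopes and the detuning numerically. Stefanatos and Paspalakis [11] optimized bounded envelopes numerically for the system of Vitanov and Stenholm [4], either at effective two-photon resonance or at zero bare detuning. They improved on Gaussian pulses and found a bang-interior structure, but left the switching times and the limiting efficiencies to numerics. To our knowledge, the true maximum of the efficiency in the presence of incoherent ionization has not been determined.

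In this work we find that maximum for every duration, together with the optimal envelopes and detuning. The optimization includes both classes of controls of Ref. [11], and for its benchmark the optimum is strictly better than any member of either class, at every duration. We also show that the long-time maximum is approached with the envelopes as the only time-dependent controls, and we give explicit unchirped pulses for the benchmark.

Our method comes from relaxation-optimized magnetic resonance. Khaneja *et al.* [12] used an optimal return function to solve a real two-dimensional system with quadratic controls, and found a three-stage solution for finite duration. Khaneja, Luy and Glaser [13] treated a relative phase as an additional control, for unlimited duration. The continuum equations with no incoherent ionization, $q=0$ and constant total intensity were optimized in Ref. [14]. None of these systems contains the terms by which each laser depletes the other state, and these are the terms that limit transfer through a continuum.

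The paper is organized as follows. Section II defines the problem and Sec. III examines a simple resonant protocol. Section IV solves the optimal control problem, and Sec. V treats constant detuning. Section VI discusses the results and compares them with Ref. [11]. Section VII concludes.

## II. Transfer between bound states through a continuum

We use the standard two-state model [4,11]. Let $u_1^2=\Gamma_g^p$ be the width of the initial state $|g\rangle$ due to the pump, and $u_2^2=\Gamma_e^s$ the width of the target state $|e\rangle$ due to the Stokes field. The incoherent widths are $\Gamma_e^p=Ru_1^2$ and $\Gamma_g^s=Su_2^2$, with constants $R,S\ge0$. After removal of a common phase, the amplitudes obey

$$
\begin{aligned}
\dot b_g&=-\tfrac12(u_1^2+Su_2^2)\,b_g-\eta u_1u_2\,b_e,\\
\dot b_e&=-\eta u_1u_2\,b_g-\tfrac12(Ru_1^2+u_2^2)\,b_e-i\Delta\,b_e,
\end{aligned}\tag{1}
$$

where $\eta=(1-iq)/2$. We write $Q=\sqrt{1+q^2}$ and $\zeta=\sqrt R/Q$. The splitting $\Delta$ and the effective two-photon detuning $\delta$ are

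$$
\Delta=D+\sigma_1u_1^2+\sigma_2u_2^2,\qquad \delta=\Delta-\tfrac q2(u_1^2-u_2^2).\tag{2}
$$

Here $D$ is the bare two-photon detuning and $\sigma_1u_1^2+\sigma_2u_2^2$ is the differential Stark shift.

The widths $u_1^2,u_2^2$ may not exceed $A$. We measure time in units of $1/A$, so that $0\le u_i\le1$. Starting from $b_g=1$, $b_e=0$, we seek

$$
P(T)=\sup|b_e(T)|^2
$$

over all measurable envelopes and all integrable $D(t)$. Turning off the lasers freezes the populations, so $P(T)$ is nondecreasing. We denote its limit by $P_\infty$.

The benchmark of Refs. [4,11] has $q=-6$, $S=0$, $\sigma_1=0$ and $\sigma_2=4$. Reference [11] imposes either $\delta\equiv0$ or $D\equiv0$. The first choice already requires a chirp or an auxiliary field, since it means $D=-3u_1^2-u_2^2$. Table I lists its results next to those derived below.

**Table I.** Efficiencies for the benchmark. The second and third columns are the long-duration numerical optima of Ref. [11]. The last two are evaluations of Eqs. (28)–(29), with $v_0=10$, and of Eq. (24).

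| $R$ | Ref. [11], $\delta\equiv0$ | Ref. [11], $D\equiv0$ | Explicit pulses, constant $D=-A$ | Exact limit $P_\infty$ |
|---|---|---|---|---|
| 0 | 1 | 0.6280 | – | 1 |
| 1/16 | 0.8702 | 0.5948 | $\ge0.8730$ ($AT\le19.4$) | 0.8818 |
| 1/4 | 0.7528 | 0.5373 | $\ge0.7745$ ($AT\le11.3$) | 0.7823 |
| 1 | 0.5691 | 0.4207 | $\ge0.6197$ ($AT\le8.0$) | 0.6259 |

## III. A simple Lorentzian protocol

Consider first $S=0$, $\delta\equiv0$ and small $R>0$, with $q$ fixed. Set $u_1=\sin\theta$ and $u_2=\cos\theta$, and let $\theta$ increase from $\sqrt R$ to $\pi/2$ according to

$$
\dot\theta=|\eta|\sqrt R\,\sin^2\theta .
$$

Then $\cot\theta$ is linear in time and the pump intensity is Lorentzian. Also,

$$
\int\sin^2\theta\,dt=O(R^{-1/2}),\qquad R\int\sin^4\theta\,dt\le\frac{\pi\zeta}{2}.\tag{3}
$$

Multiply both amplitudes by $\exp(\frac{iq}{2}\int u_1^2dt)$, and define $a_0=b_g\cos\theta-b_e\sin\theta$ and $a_1=b_g\sin\theta+b_e\cos\theta$. Equation (1) gives

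$$
\dot a_0=-\dot\theta a_1+\tfrac R2\sin^3\theta\,b_e,\qquad
\dot a_1=\dot\theta a_0-\eta a_1-\tfrac R2\sin^2\theta\cos\theta\,b_e .
$$

The ionization rate is $|a_1|^2+R\sin^2\theta\,|b_e|^2$, so all amplitudes have modulus at most one.

The quantity $\rho=a_1-\dot\theta a_0/\eta$ obeys $\dot\rho=-\eta\rho+O(R\sin^2\theta)$, with $\rho(0)=O(\sqrt R)$. Since $\operatorname{Re}\eta=1/2$, Eq. (3) shows that both $\sup|\rho|$ and $\int|\rho|\,dt$ are $O(\sqrt R)$. Moreover,

$$
|a_1|\le\sqrt R\sin^2\theta+|\rho|,\qquad |b_e|\le\sin\theta+|a_1| .
$$

Each of the two ionization terms therefore integrates to at most $\pi\zeta/2+O(R)$. The population left in $|g\rangle$ is $|a_1(T)|^2=O(R)$. Hence

$$
|b_e(T)|^2\ge1-\pi\zeta-O(R).\tag{4}
$$

We will see that the coefficient $\pi$ cannot be improved by any pulses.

## IV. Exact solution of the optimal control problem

Write $b_e/b_g=-xe^{-i\psi}$ with $x\ge0$. For $0<x<\infty$, Eq. (1) gives

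$$
\begin{aligned}
\tfrac{d}{dt}\ln|b_g|^2&=-u_1^2-Su_2^2+u_1u_2\,x(\cos\psi-q\sin\psi),\\
\tfrac{d}{dt}\ln|b_e|^2&=-Ru_1^2-u_2^2+u_1u_2\,x^{-1}(\cos\psi+q\sin\psi),\\
\dot\psi&=\Delta-\tfrac12u_1u_2\left[x^{-1}(\sin\psi-q\cos\psi)+x(\sin\psi+q\cos\psi)\right].
\end{aligned}\tag{5}
$$

We combine the first two rates with weights $\bar y=1-y$ and $y$, where $y\in[0,1]$. The result is

$$
K(x,y;u,\psi)=-\alpha u_1^2-\beta u_2^2+u_1u_2\,(m\cos\psi+ql\sin\psi),\tag{6}
$$

with

$$
\alpha=\bar y+Ry,\quad \beta=y+S\bar y,\quad m=\frac yx+\bar yx,\quad l=\frac yx-\bar yx .
$$

The plan is to choose $y$ as a function of $x$ so that the maximum of $K$ over $u$ and $\psi$ is a constant $h$.

Fix $h>0$ and define

$$
G(y)=\min_{0<u_1,u_2\le1}\frac{h+\alpha u_1^2+\beta u_2^2}{u_1u_2}.\tag{7}
$$

Scaling up both controls lowers this quotient, so one of them equals 1 at the minimum. Minimizing on the two edges gives the unique minimizer

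$$
U_1^2=\min\Big\{1,\frac{\beta+h}{\alpha}\Big\},\qquad U_2^2=\min\Big\{1,\frac{\alpha+h}{\beta}\Big\},\tag{8}
$$

where a zero denominator is read as giving $+\infty$. Consequently

$$
G=\begin{cases}
2\sqrt{\alpha(\beta+h)},&\alpha-\beta\ge h,\\
\alpha+\beta+h,&|\alpha-\beta|\le h,\\
2\sqrt{\beta(\alpha+h)},&\beta-\alpha\ge h,
\end{cases}
\qquad N\equiv\frac{G}{U_1U_2}=\max\{2\alpha,\,2\beta,\,\alpha+\beta+h\}.\tag{9}
$$

The function $G$ is continuously differentiable in $y$ and $h$. Its derivatives are those of the quotient (7) at fixed $u=U$.

Next define

$$
L=\frac{\sqrt{G^2-4y\bar y}}{Q},\qquad M=\sqrt{L^2+4y\bar y},\qquad
\chi=\frac{2y}{M+L},\qquad \Psi=\arctan\frac{qL}{M}.\tag{10}
$$

Since $h\ge hu_i^2$, Eq. (7) gives $G^2\ge4\alpha\beta+4h\max\{\alpha,\beta\}$. With $\alpha+\beta\ge1$, this yields

$$
Q^2L^2\ge4(Ry^2+S\bar y^2+RSy\bar y)+2h>0.\tag{11}
$$

At $x=\chi(y)$ we have $m=M$ and $l=L$, and $M^2+q^2L^2=G^2$. The last bracket in Eq. (6) is then $G\cos(\psi-\Psi)$. By Eq. (7),

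$$
K(\chi(y),y;u,\psi)\le h,\tag{12}
$$

with equality exactly when $u=U(y)$ and $\psi=\Psi(y)$ modulo $2\pi$.

We need $\chi$ to be invertible. For $y>0$, put $\nu=\bar y/y$ and regard $g=G/y$ as a function of $\nu$. Equation (7) gives

$$
\frac{dg}{d\nu}=\frac{h+U_1^2+SU_2^2}{U_1U_2}\ge\frac{U_1}{U_2}.
$$

Equation (8) implies $h+\alpha U_1^2\ge\beta U_2^2$. Together with $\beta\ge y$, this gives $g\ge2U_2/U_1$. Thus $g\,dg/d\nu\ge2$, and $Q^2(L/y)^2=g^2-4\nu$ is nondecreasing in $\nu$. It follows that

$$
\frac2\chi=\frac Ly+\sqrt{(L/y)^2+4\nu}
$$

has a positive derivative in $\nu$. Hence $\chi'(y)>0$ on $(0,1]$, and directly $\chi'(0)=1/L(0)>0$. So $\chi$ maps $[0,1]$ onto $[0,x_*]$, where $x_*=1/L(1)$.

We can now bound the efficiency. Let $y(x)$ be the inverse of $\chi$, extended by $y=1$ for $x\ge x_*$, and define the return function

$$
V(b)=|b_g|\,e^{F(x)},\qquad F(x)=y(x)\ln x+\int_{y(x)}^1\ln\chi(y')\,dy'.\tag{13}
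$$

Differentiation gives $F'(x)=y(x)/x$, which is continuous up to $x=0$. For $x\ge x_*$ we have $V=|b_e|$, and this also defines $V$ at $b_g=0$. For $x<x_*$ we have $V>|b_e|$, because $F-\ln x$ decreases to zero at $x_*$. Finally,

$$
\ln\chi=\tfrac12\ln\frac{y}{\bar y}-\operatorname{arsinh}\frac{L}{2\sqrt{y\bar y}},
$$

and the first term integrates to zero. Therefore $2F(0)=-\Phi(h)$, where

$$
\Phi(h)=2\int_0^1\operatorname{arsinh}\frac{L(y)}{2\sqrt{y(1-y)}}\,dy .\tag{14}
$$

The function $V$ is locally Lipschitz for $b\ne0$, so $\ln V$ is absolutely continuous along any solution of Eq. (1). At almost every time, one of three cases applies.

1. If $0<x\le x_*$, then $\frac{d}{dt}\ln V^2=K(x,y(x);u,\psi)\le h$, by Eq. (12).
2. If $x_*<x\le\infty$, then $y=1$ and $m=l=1/x<L(1)$, so $\frac{d}{dt}\ln V^2<h$.
3. On the set of times where $x=0$, we have $\dot x=0$ almost everywhere. There $\frac{d}{dt}\ln V^2=\frac{d}{dt}\ln|b_g|^2\le0$.

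Integrating, we find for all admissible controls and every $h>0$ that

$$
|b_e(T)|^2\le V(b(T))^2\le e^{hT-\Phi(h)}.\tag{15}
$$

To attain this bound, we look for a solution with $x=\chi(y)$, $\psi=\Psi(y)$ and $u=U(y)$. Freeze $u$ and $\psi$ at their optimal values for some $y_0\in(0,1)$. The left side of Eq. (12) is then maximal at $y=y_0$, so $\partial_yK+\chi'\partial_xK=0$ there. From Eqs. (5) and (6),

$$
\partial_yK=\frac{2\dot x}{x},\qquad
x\,\partial_xK=-U_1U_2(L\cos\Psi+qM\sin\Psi)=-\frac{Q^2LM}{N}.
$$

The equation for $x$ is therefore satisfied precisely when

$$
\dot y=\frac{Q^2LM}{2N},\qquad y(0)=0.\tag{16}
$$

Since $(M+L)\chi=2y$ and $(M-L)/\chi=2\bar y$, the phase equation in (5) requires

$$
\Delta=\dot\Psi+\frac{q(y-\bar y)}{N}.\tag{17}
$$

Differentiating $\sin^2\Psi=(q^2/Q^2)(1-4y\bar y/G^2)$ and using Eq. (16), we obtain

$$
\Delta=\frac{2q}{N}\left[2y-1+y(1-y)\frac{G'(y)}{G(y)}\right].\tag{18}
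$$

This detuning is continuous and bounded, and $D(t)$ follows from Eq. (2).

With the controls (8), (16) and (18), the function $-\chi e^{-i\Psi}$ solves the Riccati equation for $b_e/b_g$ and vanishes at $t=0$. It is therefore the actual amplitude ratio. The variable $y$ reaches 1 at the time

$$
\mathcal T(h)=\int_0^1\frac{2N\,dy}{Q^2LM}=\Phi'(h),\tag{19}
$$

where the last equality uses $\partial_hL=N/(Q^2L)$. Along this trajectory $K=h$, and at its end $V=|b_e|$. Thus Eq. (15) is an equality for $T=\mathcal T(h)$.

It remains to see which durations are covered. The integrand of Eq. (19) is proportional to the product of $G/L$, $1/(U_1U_2)$ and $1/M$. The first two factors are nonincreasing in $h$, and the third is strictly decreasing. So $\mathcal T$ decreases continuously from $T_c=\mathcal T(0^+)$ to $\mathcal T(\infty)=0$. At $h=0$,

$$
G=2\sqrt{\alpha\beta},\qquad Q^2L^2=4(Ry^2+S\bar y^2+RSy\bar y).\tag{20}
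$$

If $RS>0$, then $L$ is bounded away from zero and $T_c$ is finite. If $RS=0$, then $L$ vanishes at least linearly at an endpoint and $T_c=\infty$.

Every $T<T_c$ thus equals $\mathcal T(h)$ for exactly one $h>0$. Letting $h\to0$ in Eq. (15) gives $P(T)\le e^{-\Phi(0)}$ for all $T$, while $P(\mathcal T(h))\ge e^{-\Phi(h)}$. Hence $P_\infty=e^{-\Phi(0)}$, and $P(T)=P_\infty$ for $T\ge T_c$. We have proved our main result: for every $T>0$ and all $q$, $R$, $S$ and Stark shifts,

$$
\boxed{\;P(T)=\min_{h\ge0}\ \exp\left[hT-2\int_0^1\operatorname{arsinh}\sqrt{\frac{G(y)^2-4y(1-y)}{4(1+q^2)\,y(1-y)}}\;dy\right]\;}\tag{21}
$$

with $G$ given by Eq. (9).

For $T<T_c$ the optimal controls are unique up to sets of measure zero. Indeed, equality in Eq. (15) requires $\frac{d}{dt}\ln V^2=h$ almost everywhere, which excludes cases 2 and 3. Equation (12) then forces $u=U(y)$ and $\psi=\Psi(y)$. So $y$ obeys Eq. (16), whose right side is continuous and positive on $[0,1]$. This fixes $y(t)$, and with it $u(t)$ and $\Delta(t)$.

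The form of the pulses follows from Eq. (8). Suppose $R,S\le1$ and $R+S<2$, and define

$$
y_{1,2}=\frac{1-S\mp h}{2-R-S},\qquad t_j=\int_0^{y_j}\frac{2N\,dy}{Q^2LM},\tag{22}
$$

with each $y_j$ clipped to $[0,1]$. There are three stages.

- For $t<t_1$, the Stokes field is maximal and the pump width rises from $S+h$ to 1.
- For $t_1<t<t_2$, both fields are maximal.
- For $t>t_2$, the pump is maximal and the Stokes width falls from 1 to $R+h$.

The first stage is absent if $h\ge1-S$, and the last if $h\ge1-R$. In each stage $N$ is affine in $y$, while $L^2$ and $M^2$ are polynomials of degree at most two. The switching times and the duration are therefore elliptic integrals.

Finally, Eq. (20) gives the long-time limit

$$
P_\infty=\exp\left[-2\int_0^1\operatorname{arsinh}\sqrt{\frac{Ry/\bar y+S\bar y/y+RS}{1+q^2}}\;dy\right].\tag{23}
$$

For $S=0$, substitute $y=s^2/(1+s^2)$ and integrate by parts. The exponent becomes $-2\zeta\int_0^\infty(1+s^2)^{-1}(1+\zeta^2s^2)^{-1/2}ds$, so

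$$
\boxed{\;P_\infty=\exp\left(-\frac{2\zeta\arccos\zeta}{\sqrt{1-\zeta^2}}\right),\qquad \zeta=\sqrt{\frac{R}{1+q^2}}\;}\tag{24}
$$

For $\zeta>1$ the exponent is $-2\zeta\operatorname{arcosh}\zeta/\sqrt{\zeta^2-1}$, and for $\zeta=1$ it is $-2$.

## V. Optimal envelopes for constant detuning

We now keep $D$ constant, so that only the envelopes vary in time. For any $D\ne0$, the supremum of the efficiency over envelopes and durations is still $P_\infty$.

To prove this, write Eq. (1) as $\dot b=[W(u)-iD\Pi]b$, where $\Pi=|e\rangle\langle e|$ and $W(0)=0$. Let $u_*(t),D_*(t)$ be the optimal controls for some $T<T_c$, and let $\epsilon=T/n$. For $j=0,\dots,n-1$, apply $u_*(j\epsilon)$ for a time $\epsilon$. Then turn off the lasers for a time $d_j\in[0,2\pi/|D|)$ chosen so that

$$
Dd_j\equiv[D_*(j\epsilon)-D]\,\epsilon\pmod{2\pi}.
$$

The propagator of this step is $1+\epsilon[W(u_*(j\epsilon))-iD_*(j\epsilon)\Pi]+O(\epsilon^2)$. As $n\to\infty$, the product of the steps converges to the optimal propagator. Letting $T\to T_c$ completes the proof.

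Such pulse trains are long, but often a single pair of pulses is enough. Take $S=0$ and $R>0$, and use the construction of Sec. IV at $h=0$. In terms of a parameter $v\ge0$ and $\mu=v(v+2\zeta)$, its ingredients are

$$
y=\frac1{1+\mu},\quad \chi=\frac1{v+2\zeta},\quad L=2\zeta y,\quad M=2(v+\zeta)y,\quad G=2y\sqrt{\mu+R}.
$$

Again $\chi$ is increasing in $y$, and $F'(x)=x/(1-2\zeta x+x^2)$ is bounded on $[0,x_*]$. The three cases of Sec. IV therefore show that $V$ never increases.

Equality $K=0$ now holds at $\psi=\Psi=\arctan[q\zeta/(v+\zeta)]$ whenever $u_2^2=(\mu+R)u_1^2$, whatever the overall intensity. With these values, Eq. (5) gives

$$
\tfrac{d}{dt}\ln|b_g|^2=-\frac{Q^2\zeta u_1^2}{v+2\zeta},\qquad \tfrac{d}{dt}\ln|b_e|^2=Q^2\zeta v\,u_1^2 .
$$

The relations $x=\chi$ and $\psi=\Psi$ are then maintained if

$$
u_2^2=(\mu+R)u_1^2,\qquad \dot v=-\tfrac12Q^2\zeta(1+\mu)u_1^2,\qquad D=u_1^2E(\mu),\tag{25}
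$$

where

$$
E(\mu)=\frac q2\left[1-\mu+\frac{R(1+\mu)}{\mu+R}\right]-\sigma_1-\sigma_2(\mu+R).\tag{26}
$$

If $E$ has no zero for $\mu\ge0$, we can use the free overall intensity to keep $D$ constant. We take $D$ with the sign of $E$, set $u_1^2=D/E(\mu)$, and let $v$ run from some $v_0$ down to 0. A sufficiently small $|D|$ respects the intensity bounds.

The actual initial state $|g\rangle$ does not lie on this reference trajectory, but the efficiency can still be found exactly. By linearity, these pulses give $b_e(T)=\lambda_gb_g(0)+\lambda_eb_e(0)$ for some constants $\lambda_g,\lambda_e$. Since $V$ never increases,

$$
|\lambda_gb_g+\lambda_eb_e|\le V(b)\quad\text{for all }b,
$$

with equality at the reference state with $v=v_0$. At that state, replace $b_g$ by $(1+\epsilon)b_g$ with small complex $\epsilon$. The logarithms of the two sides must agree to first order, so

$$
\lambda_gb_g=\bar y\,(\lambda_gb_g+\lambda_eb_e).
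$$

Hence $|\lambda_g|=\bar ye^{F}$, evaluated at $v_0$. This expression tends to $\sqrt{P_\infty}$ as $v\to\infty$, and

$$
\frac{d}{dv}\ln(\bar ye^F)=\frac{2v+2\zeta}{\mu(1+\mu)}-\frac{v}{\mu(1+\mu)}=\frac1{v(1+\mu)}.\tag{27}
$$

Integrating, and using $\mu\ge v^2$ for the inequality, we obtain the efficiency from $|g\rangle$:

$$
|b_e(T)|^2=P_\infty\exp\left[-2\int_{v_0}^\infty\frac{dv}{v(1+\mu)}\right]\ge P_\infty\frac{v_0^2}{1+v_0^2}.\tag{28}
$$

For the benchmark,

$$
E=-\left[\mu+3+4R+\frac{3R(1+\mu)}{\mu+R}\right],
$$

which is always negative. The choice $D=-1$, that is $D=-A$ in the original units, gives $u_1^2\le1/3$ and $u_2^2<1$. By Eq. (25), the duration is

$$
T=\frac{2}{\sqrt{37R}}\int_0^{v_0}\left[1+\frac{2+4R}{1+\mu}+\frac{3R}{\mu+R}\right]dv
\le\frac{2}{\sqrt{37R}}\left[v_0+\pi(1+2R)+\frac{3\pi}{2}\sqrt R\right].\tag{29}
$$

## VI. Results and discussion

Table I compares these formulas with Ref. [11]. The limit $P_\infty$ exceeds every entry of that work that is below unity. For $R>0$, the explicit pulses with $v_0=10$ come within 1% of the limit, with the same intensity bound and no chirp. They even exceed the values obtained there at effective two-photon resonance. For $R=0$, the pulse trains of Sec. V approach complete transfer, compared with 0.6280 at $D=0$.

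The gain comes from lifting the restriction on the detuning, and it is present at every duration. For $T<T_c$, Eqs. (2) and (18) give the initial value of the optimal effective detuning,

$$
\delta(0)=-q\left[\frac2N+\frac{U_1^2-U_2^2}{2}\right]_{y=0}.
$$

The bracket is positive, because at $y=0$ either $U_1=1$, or else $N=2$ and $U_2=1$. For the benchmark, where $T_c=\infty$, we also have $D(T)=-12/N-4U_2^2<0$. The optimal controls are continuous and unique. Hence, for $q\neq0$, every protocol with $\delta\equiv0$ falls strictly below $P(T)$. For the benchmark, so does every protocol with $D\equiv0$.

Our results also settle two regimes of the restricted problem $\delta\equiv0$. For $q=0$, Eq. (18) gives $\delta\equiv0$, so Eqs. (21) and (22) solve that problem exactly. For arbitrary fixed $q$ and $S=0$, Eq. (24) gives $P_\infty=1-\pi\zeta+O(R)$. Together with Eq. (4), this shows that the best resonant efficiency is

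$$
1-\pi\sqrt{\frac{R}{1+q^2}}+O(R)\qquad(R\to0).\tag{30}
$$

We do not obtain exact solutions of the problems $\delta\equiv0$ and $D\equiv0$ for general $q$ and $R$. For them, Eq. (21) is an upper bound.

Equation (23) is independent of the Stark shifts, and equals one only if $R=S=0$. Otherwise it increases with $|q|$ and decreases with $R$ and $S$. These are the trends in $q$ and $R$ that Ref. [11] observed numerically. For one incoherent channel, the two parameters enter only through $R/(1+q^2)$.

We finish with the rate at which the limit is approached. If $RS>0$, saturation is complete at the finite time $T_c$. If $S=0$ and $R>0$, substitute $y=s\sqrt{h/R}$ in Eq. (19). At fixed $s$ and $h\to0$,

$$
N\to2,\qquad Q^2L^2\sim4h(1+s^2),\qquad M\sim2\sqrt y .
$$

Equation (11) and $M\ge2\sqrt{y\bar y}$ justify dominated convergence on $y\le1/2$, and show that the rest of the integral stays bounded. Thus

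$$
\mathcal T(h)\sim\frac{\kappa}{Q(hR)^{1/4}},\qquad \kappa=\int_0^\infty\frac{ds}{\sqrt{s(1+s^2)}}\approx3.708 .
$$

Equation (21) gives $d\ln P/dT=h$. Restoring units,

$$
\ln\frac{P_\infty}{P(T)}\sim\frac{\kappa^4}{3R(1+q^2)^2(AT)^3}\qquad(T\to\infty).\tag{31}
$$

Stronger incoherent ionization therefore lowers the limit but makes the approach to it faster.

## VII. Conclusion

We found the exact maximum of population transfer through a continuum for bounded intensities, controlled detuning and any duration. We proved that it is global and obtained the pulses and their switching times by quadrature. The long-time limit depends only on the Fano parameter and the incoherent ionization, and shaped envelopes approach it at any constant nonzero detuning. For the standard benchmark, explicit unchirped pulses exceed the earlier numerical optima in the presence of incoherent ionization and come arbitrarily close to the limit. The same formulas apply to other systems described by Eq. (1), such as optical analogs of continuum structures.
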